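\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
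\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MT}{MT}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:}\ }

\begin{document}

\begin{center}
{\LARGE\bf Sparse walls and the monodromy of\\[2mm]
Kodaira fibrations of genus three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Kodaira fibration is a non-isotrivial family of smooth curves over a
complete curve. Its connected monodromy group is the identity component of
the Zariski closure of the monodromy acting on the first homology of a fibre.
We determine all these groups, as algebraic groups over $\Q$, when the fibres
have genus three, the smallest genus possible. There are six types. In
particular, we settle the two cases left open by L.~Flapan: the group
$\SU(2,1)$ occurs for every imaginary quadratic field, and $\SL_2$ occurs for
every real quadratic field. The main difficulty is that decomposable abelian
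varieties may form a divisor in the relevant Shimura variety. We choose the
period lattice so that the components of this divisor, called walls, lie in
one deep congruence class. We then prove that most special curves miss the
walls, and move a union of such curves in a linear system.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{flushright}
{\it Before I built a wall I'd ask to know\\
What I was walling in or walling out}\\[1mm]
{\sc\scriptsize Robert Frost, ``Mending Wall'', 1914}
\end{flushright}

\subsection{Kodaira fibrations and their monodromy}

All varieties in this paper are defined over $\C$. A {\bf Kodaira fibration}
of genus $g$ is a smooth projective morphism $f\colon X\to B$ to a smooth
projective curve whose fibres are connected curves of genus $g$, not all
isomorphic. The first examples are due to Kodaira \cite{Ko}. Such fibrations
exist exactly when $g\geq 3$, and up to base change they are the same thing
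as complete curves in the moduli space $\cM_g$.

The group $\pi_1(B,b)$ acts on $H_1(X_b,\Q)$. The identity component of the
Zariski closure of its image is an algebraic group over $\Q$, called the
{\bf connected monodromy group} of $f$. The same definition applies to a
family of abelian varieties. The group does not change under finite base
change or isogeny.

\begin{question}\label{q_main}
(\cite[Section 5.2]{Ar}, \cite[Question 1.3]{Fl1})
Which groups are connected monodromy groups of Kodaira fibrations?
\end{question}

Hodge theory gives restrictions, because the Jacobians of the fibres form a
complete family of abelian varieties. It does not tell whether the smoothness
of the fibres imposes anything more. In genus two it does: the moduli space
$\cA_2$ of principally polarized abelian surfaces contains many complete
curves, and $\cM_2$ contains none.

\subsection{The classification in genus three}

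We answer Question \ref{q_main} in genus three, where every group allowed by
Hodge theory turns out to occur.

\begin{theorem}\label{thm_main}
An algebraic group $G$ over $\Q$ is the connected monodromy group of a Kodaira
fibration of genus three if and only if it appears in the following list,
where we also record its standard rational representation $V$.
\begin{enumerate}
\item[(1)] $G=\Sp_6$ and $V=\Q^6$.
\item[(2)] $G=\Res_{F/\Q}\SL_2$ and $V=F^2$, for any totally real cubic field $F$.
\item[(3)] $G=\SU(h)$ and $V=K^3$, for any imaginary quadratic field $K$, where
$h$ is a Hermitian form of signature $(2,1)$.
\item[(4)] $G=\Sp_4$ and $V=\Q^4$.
\item[(5)] $G=\Res_{F/\Q}\SL_2$ and $V=F^2$, for any real quadratic field $F$.
\item[(6)] $G=\SL_1(\cQ)$ and $V=\cQ$, for any indefinite quaternion division
algebra $\cQ$ over $\Q$.
\end{enumerate}
The rational homology of the fibre is $V$ in cases (1)--(3), and it is the sum
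of $V$ and a trivial two-dimensional representation in cases (4)--(6).
\end{theorem}

\begin{proof}
See Subsection \ref{sub_end}.
\end{proof}

In case (3) the group depends only on $K$, because all Hermitian forms of
signature $(2,1)$ on $K^3$ are similar.

\subsection{Decomposable abelian varieties and sparse walls}

A principally polarized abelian threefold is the Jacobian of a smooth curve
unless it contains an elliptic curve of degree one. Each group in the list
defines a Shimura variety, and we need a sufficiently general complete curve
in it which avoids this locus. If the locus has codimension at least two, an
intersection of ample divisors will do. This settles cases (1) and (2), and,
after a suitable choice of the polarization, cases (5) and (6).

In cases (3) and (4) we have to deal with a divisor, which meets every such
intersection. We use the freedom to change the period lattice within its
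isogeny class. For every power $N$ of $2$ we construct a lattice such that,
outside of a countable set of parameters, the projector onto any elliptic
curve of degree one is an integral matrix congruent to a fixed matrix $p_0$
modulo $N$. The locus where such a projector is holomorphic is called a
{\bf wall}. In the unitary case the construction depends on the arithmetic of
the root lattice $A_2$ at the prime $2$.

Now consider the divisor along which a self-adjoint integral matrix $u$ is
holomorphic. If it meets a wall, then the Cauchy--Schwarz inequality makes
$\tr(up_0)$ congruent to a bounded integer modulo $N$. This is a rare event.
Consequently, when a fixed union of special curves is lifted to a deep
congruence cover, almost all of its components miss the walls. If the union
has positive self-intersection, then so has the sum of these components. A
multiple of this sum moves, and this gives the curve we need.

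\subsection{Earlier work (after L. Flapan et al.)}

The classical complete curves in $\cM_3$ are intersections of ample divisors
in the Satake compactification, and their monodromy group is $\Sp_6$. Explicit
complete curves were found by Zaal \cite{Zaa}, and recently by Grushevsky and
Ritzenthaler \cite{GR}. Gonz\'alez-D\'\i ez and Harvey \cite{GH} showed that
the locus of curves of genus three with a non-trivial automorphism contains no
complete curve. Thus extra endomorphisms of the Jacobians cannot be produced
by symmetries of the curves.

Question \ref{q_main} in genus three is the subject of Flapan's paper
\cite{Fl1}; we quote the numbering of its arXiv version. Theorem 1.4 of that
paper lists the complexifications of the groups (1)--(5). It states that
types (1), (2) and (4) are realized by general complete intersections, and it
leaves open whether types (3) and (5) occur at all. Our proof that the list is
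exhaustive, and our treatment of cases (1) and (2), follow \cite{Fl1}.

Our account differs from \cite{Fl1} at two points. First, case (6) is excluded
in \cite[Lemma 4.5]{Fl1} on the ground that the base would have to be a ball
quotient. This gives no contradiction, since the upper half-plane is the
one-dimensional ball. Second, in case (4) the decomposable locus always
contains a divisor (Example \ref{ex_divisor}), so an intersection of ample
divisors cannot avoid it. We therefore prove this case independently of
\cite{Fl1} and of the related statement \cite[Corollary 9.1]{Fl2}.

Congruences were used to make totally geodesic subspaces disjoint by Millson
\cite{Mi}. Amerik, Soldatenkov and Verbitsky \cite[Section 7.3]{ASV} combine a
congruence with the Cauchy--Schwarz inequality to find hyperbolic subspaces
which cross no wall of the ample cone of a K3 surface. Lemma \ref{lem_cs} below
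is a version of that argument for Hodge structures of weight one. Shimura
subvarieties which miss a discriminant were used to construct complete families
of K3 surfaces in \cite{BKPS}. In our problem the special curves themselves
have too small a monodromy group, and they serve only to produce a linear
system.

\subsection{The structure of the paper}

Section \ref{sec_families} collects the facts on families of abelian varieties
that we need, and shows that the list is exhaustive. In Section
\ref{sec_curves} we pass from abelian varieties to curves and treat cases (1),
(2), (5) and (6). The lattices for cases (3) and (4) are constructed in Section
\ref{sec_lattices}, and the complete curves in Section \ref{sec_avoid}. Section
\ref{sec_examples} contains examples.

\section{Families of abelian varieties}\label{sec_families}

We refer to \cite{BL} for abelian varieties and to \cite{PR} for arithmetic
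groups.

\subsection{The basic definitions}

Let $(V,\omega)$ be a symplectic vector space over $\Q$. A complex structure
$J$ on $V_\R$ is {\bf polarized} if the form $\omega(x,Jy)$ is symmetric and
positive definite. If $\omega$ is integral on a lattice $\Lambda\subset V$,
then $(V_\R/\Lambda,J)$ is a polarized abelian variety. Its elliptic curves
through the origin correspond to the primitive sublattices $U\subset\Lambda$
of rank two such that $U_\R$ is $J$-invariant. The {\bf degree} of such a curve
is $|\omega(u_1,u_2)|$, where $u_1,u_2$ is a basis of $U$. If the degree is
one, then $\Lambda=U\oplus U^\perp$, and the orthogonal projector onto $U_\Q$
preserves $\Lambda$.

Let $(G,V)$ be one of the pairs in Theorem \ref{thm_main}. The group $G$ is
connected and almost simple over $\Q$, and $V$ is irreducible over $\Q$. There
are a $G$-invariant symplectic form $\omega$ on $V$ and a $G(\R)$-conjugacy
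class $D$ of polarized complex structures, which is the bounded symmetric
domain of $G$ (\cite[Chapters 8 and 9]{BL}).

Let $\Gamma\subset G(\Q)$ be a torsion-free arithmetic subgroup preserving
$\Lambda$. Then $Y=\Gamma\backslash D$ is a smooth quasi-projective variety,
and it carries an algebraic family of polarized abelian varieties
(\cite{BB}, \cite{Bo}). We denote its Baily--Borel compactification by $Y^*$.
The dimensions are as follows.
\[
\begin{array}{l|cccccc}
\text{case} & (1)&(2)&(3)&(4)&(5)&(6)\\ \hline
\dim Y & 6&3&2&3&2&1\\
\dim (Y^*\setminus Y) & 3&0&0&1&0&\text{empty}
\end{array}
\]
The points of $Y$ whose abelian variety contains an elliptic curve of degree
one form a closed algebraic subset. Indeed, this subset is the preimage of the
locus of products with a principally polarized elliptic curve in the moduli
space of polarized abelian varieties.

\subsection{The monodromy of a complete curve}

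\begin{theorem}\label{thm_andre}
(Deligne, Andr\'e; see \cite{An}.)
Consider a family of polarized abelian varieties over a smooth connected
variety. Let $b$ be a point outside of a certain countable union of proper
closed subvarieties, and let $\MT_b$ be the Mumford--Tate group of the fibre
over $b$. Then $\MT_b$ contains the parallel transport of the Mumford--Tate
group of every fibre, and the connected monodromy group is a normal subgroup of
the derived group of $\MT_b$.
\end{theorem}

\begin{definition}
A point of $D$ or of $Y$ is {\bf generic} if its Mumford--Tate group
contains $G$.
\end{definition}

The group $\Gamma$ is Zariski dense in $G$ by the Borel density theorem. Hence
all points of $Y$ outside of a countable union of proper closed subvarieties
are generic. The abelian variety at a generic point is simple, and its
endomorphisms commute with $G$.

\begin{claim}\label{cl_monodromy}
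Let $B$ be a smooth projective curve, and $B\to Y$ a non-constant morphism whose
image contains a generic point. Then the connected monodromy group of the
induced family is $G$.
\end{claim}

\begin{proof}
This group is contained in $G$, and it is normalized by $G$ by Theorem
\ref{thm_andre}. So it is either $G$ or trivial. In the second case a finite
cover of $B$ would map non-constantly to the bounded domain $D$, which is
impossible.
\end{proof}

\subsection{The possible groups}

\begin{proposition}\label{prop_list}
The connected monodromy group of a Kodaira fibration of genus three, with its
representation, is one of those described in Theorem~\ref{thm_main}.
\end{proposition}

\begin{proof}
After a finite base change, the family of Jacobians is isogenous to a product
of families whose very general fibres are simple. A factor of relative
dimension one is isotrivial, because its $j$-invariant is a regular function on
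a complete curve. By the Torelli theorem, some factor is not isotrivial. This
factor is therefore unique, its very general fibre $A$ has dimension two or
three, and its monodromy is infinite. By Theorem \ref{thm_andre}, the connected
monodromy group is a non-trivial normal subgroup of the derived Mumford--Tate
group of $A$.

The simple abelian varieties of dimension two and three are described in
\cite[Section 2]{MZ}. If $A$ is of CM type, its Mumford--Tate group is
commutative, so this case does not occur. Otherwise $\End(A)\otimes\Q$ is $\Q$,
a totally real cubic field, or an imaginary quadratic field acting with
multiplicities $(2,1)$ when $\dim A=3$. It is $\Q$, a real quadratic field, or
an indefinite quaternion division algebra when $\dim A=2$. In each case the
Hodge group is the centralizer of $\End(A)$ in the symplectic group. Its derived
group is the group (1)--(6), respectively, and it is almost simple over $\Q$.
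\end{proof}

\section{From abelian varieties to curves}\label{sec_curves}

\subsection{Families without elliptic curves of degree one}

\begin{proposition}\label{prop_curves}
Let $\cA\to B$ be a family of polarized abelian varieties over a smooth
projective curve, with infinite monodromy. Assume that some fibre is simple,
and that no fibre contains an elliptic curve of degree one. Assume also that the
fibres are either
\begin{enumerate}
\item[(a)] principally polarized threefolds, or
\item[(b)] surfaces with a polarization of type $(1,n)$, where $n>1$.
\end{enumerate}
Then there is a Kodaira fibration of genus three over a finite cover of $B$
whose family of Jacobians is isogenous to the pullback of $\cA$ in case (a), and
to the product of this pullback with a fixed elliptic curve in case (b).
\end{proposition}

\begin{proof}
{\bf Step 1:} Consider case (a). A decomposable principally polarized threefold
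has an elliptic factor, which is a curve of degree one. So all fibres are
indecomposable, and they are Jacobians of smooth curves by \cite{OU}.

Let $\cM_3[3]$ and $\cA_3[3]$ be the fine moduli spaces with level three
structure. The Torelli morphism from $\cM_3[3]$ to the indecomposable locus of
$\cA_3[3]$ is surjective and quasi-finite. It is also proper, because a stable
curve whose Jacobian is an indecomposable abelian variety is smooth. Hence it
is finite, and a finite cover of $B$ lifts to $\cM_3[3]$. The resulting family
of curves is not isotrivial, since its monodromy is infinite.

\step{2}
We reduce case (b) to case (a) by the usual gluing along torsion. Since one fibre
is simple, only countably many fibres are not. Choose an elliptic curve $E$
which is not isogenous to an elliptic curve in any fibre, and polarize it with
degree $n$.

Let $\Lambda_b$ and $\Lambda_E$ be the period lattices of $\cA_b$ and $E$. The
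discriminant groups $\Lambda_b^\vee/\Lambda_b$ and $\Lambda_E^\vee/\Lambda_E$
are both isomorphic to $(\Z/n)^2$ with its standard alternating pairing. After
a finite \'etale base change, the monodromy acts trivially on the first of them.
The graph of an anti-isometry between the two groups then defines a
monodromy-invariant unimodular overlattice of $\Lambda_b\oplus\Lambda_E$, in
which both summands are primitive. We obtain a family of principally polarized
threefolds $P_b$ isogenous to $\cA_b\times E$. They contain $\cA_b$ and $E$ with
their given polarizations.

By the choice of $E$, an elliptic curve through the origin of $P_b$ either
equals $E$ or lies in $\cA_b$. In both cases its degree is greater than one, so
Step 1 applies.
\end{proof}

\subsection{Four cases where no divisor has to be avoided}

\begin{proposition}\label{prop_easy}
The groups (1), (2), (5) and (6) are connected monodromy groups of Kodaira
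fibrations of genus three.
\end{proposition}

\begin{proof}
Let $T\subset Y$ be the locus of abelian varieties with an elliptic curve of
degree one. We will choose $\Lambda$ and $\omega$ so that the polarization is of
one of the types in Proposition \ref{prop_curves}, and $T$ is empty or has
codimension at least two. The boundary of $Y^*$ is also empty or has
codimension at least two. General hypersurfaces of large degree through a
generic point then cut out a complete curve in $Y\setminus T$. We conclude by
applying Claim \ref{cl_monodromy} and Proposition \ref{prop_curves} to the
normalization of a component through that point.

\step{1}
In cases (1) and (2) take any unimodular lattice. In case (1) we have
$\dim T=4$. In case (2) the cubic field $F$ acts on the homology of every
isotypic component, so there is only one such component. Hence a non-simple
member of the family is isogenous to the cube of an elliptic curve. These
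members lie on countably many curves, so $\dim T\leq 1$.

\step{2}
In cases (5) and (6) take any lattice $\Lambda$. The $G$-invariant integral
alternating forms on $\Lambda$ make up a saturated subgroup of the group of all
integral alternating forms. Its rank is two in case (5) and three in case (6).
Here $D\subset G(\R)$, so these forms are invariant under all $J\in D$, and
those which are polarizations are the integral points of a non-empty open cone.

Choose a primitive polarization $\omega_1$, and a basis of this subgroup
containing $\omega_1$ and another form $\eta$. For large $k$ the form
$\omega_2=k\omega_1+\eta$ is a polarization. The sum $\omega=\omega_1+\omega_2$
is primitive, so it has type $(1,n)$. We have $n>1$, since the Pfaffian of
$\omega$ exceeds that of $\omega_1$. Every elliptic curve has positive degree
for both $\omega_1$ and $\omega_2$, hence degree at least two for $\omega$.
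Thus $T$ is empty.
\end{proof}

\section{Lattices with sparse walls}\label{sec_lattices}

From now on we are in case (3) or (4), and $N$ denotes a power of $2$. Let
$\fS\subset\End_\Q(V)$ be the space of $\omega$-self-adjoint endomorphisms; in
case (3) we also require them to be $K$-linear. For $u\in\fS$ put
\[
D_u=\{J\in D\ |\ uJ=Ju\}.
\]
The group $G$ acts on $\fS$ by conjugation. The traceless elements form a
non-trivial irreducible representation. It is the adjoint representation in case
(3), and the five-dimensional one in case (4). The form $\tr(uv)$ is
non-degenerate on $\fS$.

\begin{definition}
Fix a lattice $\Lambda\subset V$ and a non-scalar idempotent
$p_0\in\fS\cap\End(\Lambda)$. A {\bf wall of level $N$} is a set $D_p$, where
$p\in\fS\cap\End(\Lambda)$ is an idempotent with $p-p_0\in N\End(\Lambda)$.
\end{definition}

\begin{theorem}\label{thm_lattices}
In cases (3) and (4) one can choose $\omega$, $\Lambda$, $p_0$ and lattices
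$\Lambda_N\subset V$, for $N=2,4,8,\dots$, with the following properties.
\begin{enumerate}
\item[(i)] $N\Lambda\subset\Lambda_N\subset N^{-1}\Lambda$.
\item[(ii)] The form $\omega$ is integral on $\Lambda_N$. It is unimodular in
case (3), and of type $(1,N^2)$ in case (4).
\item[(iii)] With at most countably many exceptions, every $J\in D$ such that
$(V_\R/\Lambda_N,J)$ contains an elliptic curve of degree one lies on a wall of
level $N$.
\end{enumerate}
\end{theorem}

We prove the two cases separately.

\subsection{The symplectic case}

\begin{proof}[Proof of Theorem \ref{thm_lattices} in case (4)]
Let $\Lambda=\Lambda'\oplus\Lambda''$ be an orthogonal sum of two unimodular
symplectic planes, let $p_0$ be the projector onto $\Lambda'$, and put
\[
\Lambda_N=\Lambda'\oplus N\Lambda''.
\]
Properties (i) and (ii) are clear. An elliptic curve of degree one is spanned by
vectors $u_1,u_2\in\Lambda_N$ with $\omega(u_1,u_2)=1$. The orthogonal projector
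onto their span commutes with $J$, and it is given by
\[
p(x)=\omega(x,u_2)u_1-\omega(x,u_1)u_2 .
\]
In particular, $p\in\End(\Lambda)$. Put $u_i'=p_0(u_i)$. Then $u_i\equiv u_i'$
modulo $N\Lambda$, so for $x\in\Lambda$ we have
\[
p(x)\equiv\omega(x,u_2')u_1'-\omega(x,u_1')u_2'
=\omega(u_1',u_2')\,p_0(x)\equiv p_0(x) \pmod{N\Lambda}.
\]
This proves (iii), with no exceptions.
\end{proof}

\subsection{The unitary case}\label{sub_unitary}

Write $K=\Q(\delta)$, where $\delta^2=-d$ and $d$ is a positive square-free
integer. Let $L=\Z^2$ be the root lattice $A_2$, with scalar product
$\langle\ ,\ \rangle$ given by the matrix
\[
M=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
It has index $3$ in its dual $L^\vee$. Extend the scalar product
$K$-bilinearly, and put
\[
V=(L\otimes K)\oplus K,\qquad
h\big((x,z),(y,w)\big)=\langle x,\bar y\rangle-z\bar w .
\]
The Hermitian form $h$ has signature $(2,1)$. Write $h=\beta-\delta\omega$, where
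$\beta$ and $\omega$ take values in $\Q$. Then $\beta$ is symmetric, $\omega$ is
symplectic, and
\begin{equation}\label{eq_beta}
\omega(x,\delta y)=\beta(x,y).
\end{equation}
The domain $D$ is the ball of negative complex lines in $V_\R$. The complex
structure attached to a line is $-\delta/\sqrt d$ on the line and
$\delta/\sqrt d$ on its orthogonal complement. Define
\begin{equation}\label{eq_lattice}
\Lambda_N=\big(N^{-1}L\oplus N\delta L^\vee\big)\oplus\Z[\delta],
\qquad \Lambda=\Lambda_1,
\end{equation}
and let $p_0$ be the projector onto the last summand. For
$a,a',c,c'\in L\otimes\Q$ we have
\begin{equation}\label{eq_omega}
\omega(a+\delta a',\,c+\delta c')=\langle a,c'\rangle-\langle a',c\rangle,
\end{equation}
and on the last summand $\omega(1,\delta)=-1$. So properties (i) and (ii) hold.

Let $R=\Z_{(2)}$ be the ring of rational numbers with odd denominator. Note that
$L\otimes R=L^\vee\otimes R$. The first of the next two lemmas uses the fact
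that $L\otimes R$ is even and unimodular. The second uses the fact that $L$ is
anisotropic at $2$.

\begin{lemma}\label{lem_projector}
Let $p\in\fS$ be an idempotent of rank one over $K$ which preserves
$\Lambda_N$. Then $p-p_0\in N\End(\Lambda)$.
\end{lemma}

\begin{proof}
The lattices $\Lambda_N$ and $\Lambda$ coincide after inverting $2$. So it
suffices to show that $(p-p_0)/N$ preserves $\Lambda\otimes R$. Put
$\cO=R+\delta R$ and $\cO'=R+N^2\delta R$. Then
\[
\Lambda\otimes R=\cO^3,\qquad
\Lambda_N\otimes R=N^{-1}\cO'\oplus N^{-1}\cO'\oplus\cO .
\]
Write $p$ as a block matrix over $K$,
\[
p=\begin{pmatrix}P&v\\ w&t\end{pmatrix},
\]
where $P$ has size $2\times 2$. Since $p$ preserves $\Lambda_N\otimes R$, the
entries of $P$ lie in $\cO'$, and those of $w$ lie in $N\cO$. An entry $v_i$ of
$v$ satisfies $Nv_i\cO\subset\cO'$. The largest $\cO$-module in $\cO'$ is
$N^2\cO$, so $v_i\in N\cO$.

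The operator $p$ is self-adjoint for $h$. Hence $MP$ is a Hermitian matrix, with
diagonal entries $r_1,r_2\in R$ and off-diagonal entries $s,\bar s\in\cO$. It
follows that
\[
P_{11}+P_{22}=\tfrac13\,(2r_1+2r_2-s-\bar s)\in 2R .
\]
The trace of $p$ over $K$ is $1$, so $t=1-P_{11}-P_{22}$ is a unit of $R$. As $p$
has rank one, $tP=vw$. Therefore the entries of $P$ lie in $N^2\cO$, and
$t-1\in N^2\cO$. Thus all entries of $p-p_0$ lie in $N\cO$.
\end{proof}

\begin{lemma}\label{lem_isotropic}
Let $N\geq 2$, and let $U\subset\Lambda_N$ be a sublattice of rank two on which
$\omega$ is unimodular. Then $\beta|_U\neq 0$.
\end{lemma}

\begin{proof}
Assume that $\beta|_U=0$. Take $x=(a+\delta a',z)\in U$, where $a\in N^{-1}L$,
$a'\in NL^\vee$ and $z\in\Z[\delta]$. Then
\[
\langle a,a\rangle+d\langle a',a'\rangle=z\bar z .
\]
In particular, $\langle a,a\rangle\in R$. We have
$\langle a,a\rangle=2(a_1^2+a_1a_2+a_2^2)$, and the form in brackets has no
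non-trivial zero modulo $2$. So for $a\neq 0$ the $2$-adic valuation of
$\langle a,a\rangle$ is $2\nu+1$, where $\nu$ is the smaller of the valuations
of $a_1$ and $a_2$. It follows that $a\in L\otimes R$. Both terms on the left
then lie in $2R$, and $z\bar z$ is even.

This holds for all $x\in U$, and $a'\in 2(L\otimes R)$. By \eqref{eq_omega}, the
form $\omega|_U$ modulo $2$ depends only on the coordinate $z$. As $\omega|_U$
is unimodular, this coordinate maps $U$ onto $\Z[\delta]/2\Z[\delta]$. So some
$x\in U$ has $z\equiv 1$ modulo $2$. Then $z\bar z$ is odd, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lattices} in case (3)]
It remains to check (iii). Let $U\subset\Lambda_N$ be the lattice of an elliptic
curve of degree one for $J\in D$. The $\omega$-orthogonal projector $p$ onto
$U_\Q$ preserves $\Lambda_N$ and commutes with $J$.

\step{1}
Suppose that $U_\Q$ is a $K$-line. By \eqref{eq_beta}, the operator $\delta$ is
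skew-adjoint, so $U_\Q^\perp$ is a $K$-subspace too. Hence $p\in\fS$, and $J$
lies on a wall of level $N$ by Lemma \ref{lem_projector}.

\step{2}
Suppose that $U_\Q$ is not a $K$-line. The endomorphism $e=p\delta|_{U_\Q}$ of
$U_\Q$ commutes with $J$, and $\omega(x,ey)=\beta(x,y)$ for $x,y\in U$. The form
$\beta|_U$ is symmetric, and it is non-zero by Lemma \ref{lem_isotropic}. So $e$
is not a scalar, and the elliptic curve has complex multiplication.

The Hodge structures $U_\Q$ and $\delta U_\Q$ are irreducible, isomorphic and
distinct. Their sum is therefore direct, and it is a $K$-plane. Its orthogonal
complement is a $K$-line and a Hodge substructure. Thus our abelian threefold
is isogenous to a product of three elliptic curves with complex multiplication.
It follows that $J\in\mathcal{E}\otimes\R$ for a subalgebra
$\mathcal{E}\subset\End_\Q(V)$ which is a product of three imaginary quadratic
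fields. There are countably many such subalgebras, and $\mathcal{E}\otimes\R$
contains only eight square roots of $-1$. So there are countably many such $J$.
\end{proof}

\section{Complete curves which avoid the walls}\label{sec_avoid}

We keep the data of Theorem \ref{thm_lattices}. Let $\Gamma\subset G(\Q)$ be the
group of elements which preserve $\Lambda$ and act trivially on
$\Lambda/3\Lambda$. It is torsion-free. Let $\Gamma_N\subset\Gamma$ be the
subgroup acting trivially on $\Lambda/N^2\Lambda$, and put
\[
Y=\Gamma\backslash D,\qquad Y_N=\Gamma_N\backslash D,\qquad G_N=\Gamma/\Gamma_N .
\]
The map $\pi\colon Y_N\to Y$ is an \'etale Galois cover with group $G_N$.

By property (i), the group $\Gamma_N$ preserves $\Lambda_N$. So $Y_N$ carries the
family of abelian varieties $V_\R/\Lambda_N$. Let $T_N\subset Y_N$ be the locus
where they contain an elliptic curve of degree one. The set of walls of level
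$N$ is $\Gamma_N$-invariant, and we denote the image of their union by
$W_N\subset Y_N$.

\begin{theorem}\label{thm_avoid}
For all sufficiently large $N$, the variety $Y_N\setminus T_N$ contains a
complete irreducible curve passing through a generic point.
\end{theorem}

The proof is given in Subsection \ref{sub_move}.

\begin{remark}\label{rem_closed}
If $u\in\fS$ commutes with $J$, then $u$ is self-adjoint for the Euclidean
scalar product $\omega(x,Jy)$. In particular, the idempotents of $\fS$ which
commute with some $J$ in a given compact set form a bounded set. So the walls
are locally finite in $D$, and $W_N$ is closed in the analytic topology. By
property (iii), the set $T_N\setminus W_N$ is countable. It follows that every
irreducible curve in $T_N$ is contained in $W_N$.
\end{remark}

\subsection{Special curves}

We fix a non-scalar $u_0\in\fS$ as follows.

In case (3), choose a positive rational number $m$ such that $3m$ is not a norm
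from $K$. The form $h$ is an indefinite quadratic form in six rational
variables, so $h(x,x)=m$ for some $x\in V$. The determinant of $h$ is $-3$, so
the Hermitian plane $x^\perp$ has determinant $-3m$ modulo norms, and it is
anisotropic. Let $u_0$ be the orthogonal projector onto $Kx$. Then $D_{u_0}$ is
the disc of negative lines in $x^\perp$.

In case (4), identify $V$ with $\Q(\sqrt2)^2$, so that $\omega$ is the trace of
the determinant, and let $u_0$ be multiplication by $\sqrt2$. Then $D_{u_0}$ is
a product of two discs.

\begin{definition}
A {\bf special divisor} is the image in $Y$ of the smooth hypersurface
$gD_{u_0}=D_{gu_0g^{-1}}$, where $g\in G(\Q)$.
\end{definition}

In case (3) the special divisors are Shimura curves, and they are compact by
Godement's criterion. We put $S=Y$.

In case (4) they are images of Hilbert modular surfaces, so the closure of each
of them in $Y^*$ has finitely many boundary points. We let $S$ be the
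intersection of $Y$ with a very general hyperplane section of $Y^*$. This
hyperplane section misses all of these countably many boundary points.

In both cases $S$ is a smooth irreducible surface whose very general point is
generic. In particular, $S$ does not lie in a special divisor. The irreducible
components of the intersections of $S$ with special divisors are complete
curves, which we call {\bf special curves}. Intersection numbers of complete
curves on a smooth surface are computed on any smooth projective
compactification.

\begin{lemma}\label{lem_positive}
There is an effective divisor $C$ on $S$, supported on special curves, such that
$C^2>0$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $Z\subset S$ be an irreducible curve. We claim that the points
where $Z$ meets a special curve different from $Z$ are dense in $Z$.

Lift a small smooth piece of $Z$ to $D$, and let $J$ be one of its points. The
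group $G(\R)$ is transitive on $D$, and the stabilizer of $J$ acts irreducibly on
the tangent space at $J$. So there is $g\in G(\R)$ such that $gD_{u_0}$ meets
the lifted piece transversally at $J$. The group $G(\Q)$ is dense in $G(\R)$,
and a transversal intersection survives a small change of $g$. Using a sequence
of rational elements which converges to $g$, we obtain translates of $D_{u_0}$
by $G(\Q)$ which meet the lifted piece transversally.

We still have to ensure that the resulting special divisor does not contain $Z$.
The suitable $g$ form a non-empty open subset of $G(\R)$, so we obtain
infinitely many hypersurfaces meeting a compact set. The preimage of one special
divisor is a locally finite union of such hypersurfaces, so we obtain infinitely
many special divisors. In case (3) at most one of them contains $Z$.

In case (4), each of them is a Humbert surface, and it has finitely many
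associated $\Gamma$-conjugacy classes of elements $u$ with $u^2=2$. Let
$\fS_Z\subset\fS$ be the space of traceless elements which commute with all
points of the lifted piece. A special divisor containing $Z$ is the image of
$D_u$ for some $u\in\fS_Z$ with $u^2=2$. The space $\fS_Z$ has dimension at most
two, because the traceless elements commuting with $J$ form a three-dimensional
space which determines $J$. Suppose that $2$ is represented by the quadratic
form $u\mapsto u^2$ on $\fS_Z$; otherwise there is nothing to prove. This form is
positive definite of rank at most two, so it is anisotropic at some prime
$\ell$. Hence the elements $u\in\fS_Z$ with $u^2=2$ are bounded $\ell$-adically,
and so are their $\Gamma$-conjugates. By weak approximation for $\Sp_4$, we can
choose $g\in G(\Q)$ in our open set so that $gu_0g^{-1}$ is $\ell$-adically as
large as we like. The corresponding special divisor does not contain $Z$. In
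both cases the claim follows.

\step{2}
By Step 1 there are infinitely many special curves. The N\'eron--Severi group of
a compactification of $S$ has finite rank, so their classes are linearly
dependent. A non-zero effective divisor is not numerically trivial. We
therefore obtain two numerically equivalent non-zero effective divisors $Z_1$
and $Z_2$, supported on special curves and having no common component. Then
$Z_1^2=Z_1\cdot Z_2\geq 0$.

Apply Step 1 to a component of $Z_1$, near a point which lies on no other
component. This gives a special curve $Z_3$ which meets $Z_1$ and is not
contained in it. So $Z_1\cdot Z_3>0$, and $C=kZ_1+Z_3$ has positive square for
large $k$.
\end{proof}

\subsection{Most special curves miss the walls}

\begin{lemma}\label{lem_cs}
Let $u\in\fS\cap\End(\Lambda)$, and assume that $D_u$ meets a wall of level $N$.
Then $\tr(up_0)$ is congruent modulo $N$ to an integer of absolute value at most
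$\sqrt{6\tr(u^2)}$.
\end{lemma}

\begin{proof}
Let $J\in D_u\cap D_p$, where $D_p$ is a wall of level $N$. The operators $u$ and
$p$ are self-adjoint for the same Euclidean scalar product $\omega(x,Jy)$. By the
Cauchy--Schwarz inequality,
\[
\tr(up)^2\leq\tr(u^2)\tr(p^2)\leq 6\tr(u^2).
\]
The integer $\tr(up)$ is congruent to $\tr(up_0)$ modulo $N$.
\end{proof}

\begin{proposition}\label{prop_count}
Let $Z\subset S$ be a special curve. Let $e_N(Z)$ be the sum of the degrees over
$Z$ of those irreducible components of $\pi^{-1}(Z)$ which meet $W_N$. Then
\[
\lim_{N\to\infty}\frac{e_N(Z)}{|G_N|}=0 .
\]
\end{proposition}

\begin{proof}
{\bf Step 1:} Let $\tilde Z$ be an irreducible analytic component of the preimage
of $Z$ in $D$. It is contained in $D_u$ for some non-scalar $u\in\fS$. After
rescaling, we may assume that $u\in\End(\Lambda)$. Define a regular function on
$G$ by
\[
\varphi(g)=\tr(gug^{-1}p_0),
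\]
and let $\Sigma$ be the finite set of integers of absolute value at most
$\sqrt{6\tr(u^2)}$.

For $\gamma\in\Gamma$ let $Z_\gamma\subset Y_N$ be the image of $\gamma\tilde Z$.
This curve and the residue of $\varphi(\gamma)$ modulo $N$ depend only on the
class of $\gamma$ in $G_N$. The curves $Z_\gamma$ are the irreducible components
of $\pi^{-1}(Z)$. The degree of a component over $Z$ is the order of its
stabilizer, which is the number of classes in $G_N$ giving this component.

If $Z_\gamma$ meets $W_N$, then $\gamma\tilde Z\subset D_{\gamma u\gamma^{-1}}$
meets a wall of level $N$. By Lemma \ref{lem_cs},
\begin{equation}\label{eq_count}
e_N(Z)\leq\#\{\gamma\in G_N\ |\ \varphi(\gamma)\in\Sigma+N\Z\}.
\end{equation}

\step{2}
The function $\varphi$ is not constant. Indeed, the elements $gug^{-1}-u$ span a
non-zero subrepresentation of the traceless part of $\fS$, hence all of it. If
$\varphi$ were constant, then $p_0$ would be orthogonal to this subspace for the
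trace form, so $p_0$ would be a scalar.

\step{3}
Let $\hat\Gamma$ be the closure of $\Gamma$ in $\GL(\Lambda\otimes\Z_2)$. It is a
compact $2$-adic Lie group; let $\mu$ be its Haar probability measure. The
right-hand side of \eqref{eq_count}, divided by $|G_N|$, equals
\[
\mu\{g\in\hat\Gamma\ |\ \varphi(g)\in\Sigma+N\Z_2\}.
\]
As $N$ grows, these sets decrease to $\hat\Gamma\cap\varphi^{-1}(\Sigma)$.

Every non-empty open subset of $\hat\Gamma$ contains a coset of a subgroup of
finite index in $\Gamma$. Such a coset is Zariski dense in $G$ by the Borel
density theorem. By Step 2, the analytic function $\varphi$ is therefore not
constant on any non-empty open subset of $\hat\Gamma$. So its level sets have
measure zero, which proves the proposition.
\end{proof}

\subsection{Moving a union of special curves}\label{sub_move}

We use the following theorem of Zariski \cite{Zar}, see also
\cite[Remark 2.1.32]{La}: if a complete linear system on a smooth projective
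surface has no fixed components, then some multiple of it has no base points.

\begin{lemma}\label{lem_move}
Let $X$ be a smooth connected projective surface, and $Z$ an effective divisor on
$X$ with $Z^2>0$. Let $T\subsetneq X$ be a closed algebraic subset whose
one-dimensional components are disjoint from $Z$. Then every point of some
non-empty Zariski open subset of $X$ lies on a complete irreducible curve
disjoint from $T$.
\end{lemma}

\begin{proof}
We have $h^2(kZ)=h^0(K_X-kZ)\leq h^0(K_X)$. By the Riemann--Roch theorem,
$h^0(kZ)\geq 2$ for large $k$. Subtracting the fixed part of $|kZ|$ from the
divisor $kZ$, we obtain a non-zero effective divisor $Z_0$ whose support is
contained in that of $Z$, and such that $|Z_0|$ has no fixed components.

By Zariski's theorem, a multiple of $Z_0$ defines a non-constant morphism
$\psi\colon X\to\mathbb{P}^r$ whose image lies in no hyperplane. It contracts
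every curve in $T$, since these curves are disjoint from $Z_0$. So $\psi(T)$ is
finite. If $\psi(x)\notin\psi(T)$, choose a hyperplane through $\psi(x)$ which
misses $\psi(T)$. Its preimage is a curve disjoint from $T$, and we take a
component through $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_avoid}]
{\bf Step 1:} Let $C=\sum m_iC_i$ be the divisor of Lemma \ref{lem_positive}. It
does not depend on $N$. On the smooth surface $S_N=\pi^{-1}(S)$ write
\[
\pi^*C=C'+C'',
\]
where $C''$ collects, with their multiplicities, the components which meet $W_N$.
Put $e_N=\sum_i e_N(C_i)$. By Proposition \ref{prop_count}, $e_N=o(|G_N|)$. We
have
\begin{equation}\label{eq_square}
(C')^2=|G_N|\,C^2-\pi^*C\cdot C''-C'\cdot C''.
\end{equation}

\step{2}
We bound the last two terms, with constants depending only on $C$. By the
projection formula,
\[
\pi^*C\cdot C''=\sum_i m_i\,e_N(C_i)\,(C\cdot C_i)=O(e_N).
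\]
The divisors $C'$ and $C''$ have no common component. Since $\pi$ is \'etale, they
meet only over the finitely many singular points of the support of $C$. Each
local intersection number is the intersection number of two complementary
groups of branches of $C$, so it is bounded independently of $N$. A component of
degree $e$ over $C_i$ has at most $eb$ points over a point where $C_i$ has $b$
branches. Hence $C'\cdot C''=O(e_N)$ as well.

Since $C^2>0$, it follows from \eqref{eq_square} that $(C')^2>0$ for large $N$.

\step{3}
Choose a connected component $X^\circ$ of $S_N$ on which $C'$ has positive square,
and a smooth projective compactification $X$ of $X^\circ$. Let
\[
T=(X\setminus X^\circ)\cup(T_N\cap X^\circ).
\]
This is a closed algebraic subset. It is proper, because a very general point of
$X^\circ$ is generic, and so corresponds to a simple abelian variety.

The divisor $C'|_{X^\circ}$ is complete, so it is disjoint from $X\setminus X^\circ$.
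It is disjoint from $W_N$ by construction. By Remark \ref{rem_closed}, it is
disjoint from every curve in $T_N$. Now Lemma \ref{lem_move} gives complete curves
in $X^\circ\setminus T_N$ through all points of a non-empty Zariski open set. This
set contains a generic point.
\end{proof}

\subsection{Proof of the main theorem}\label{sub_end}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The list is exhaustive by Proposition \ref{prop_list}. The groups (1), (2), (5)
and (6) occur by Proposition \ref{prop_easy}.

In cases (3) and (4), let $B$ be the normalization of a curve given by Theorem
\ref{thm_avoid}, and consider the family $V_\R/\Lambda_N$ over $B$. Its connected
monodromy group is $G$ by Claim \ref{cl_monodromy}. Some fibre is simple, and no
fibre contains an elliptic curve of degree one. By Theorem
\ref{thm_lattices}(ii), the fibres are principally polarized threefolds in case
(3), and surfaces of type $(1,N^2)$ in case (4). Proposition \ref{prop_curves}
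gives the required Kodaira fibration.
\end{proof}

\section{Examples}\label{sec_examples}

The first example shows that in case (4) there is always a divisor to avoid. The
other two show how strongly case (3) depends on the lattice.

\begin{example}\label{ex_divisor}
Let $P$ be a principally polarized abelian threefold containing an elliptic
curve $E$ of degree $n$. The complementary surface $A$ has a polarization of type
$(1,n)$, so its period lattice contains a unimodular plane $U$. Let $A$ vary over
the Siegel space, with $E$ fixed. Then $U_\R$ is $J$-invariant along a divisor,
and there $P$ is decomposable. So no choice of the lattice makes the
decomposable locus of codimension two.
\end{example}

\begin{example}
Let $K=\Q(\sqrt{-3})$, and take a unimodular lattice preserved by the whole ring
of integers. The cube roots of unity then act on the polarized abelian
varieties, and the corresponding smooth curves are the Picard curves $y^3=f(x)$,
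where $f$ is a quartic polynomial with distinct roots. Their moduli space is
affine, so it contains no complete curve. By Theorem \ref{thm_avoid}, the
isogenous family given by \eqref{eq_lattice} does contain complete curves of
smooth Jacobians for large $N$.
\end{example}

\begin{example}
Let $K=\Q(\sqrt{-2})$ and $N\geq 8$. We claim that $T_N$ is finite. Let $p$ be as
in Lemma \ref{lem_projector}, and let $x=p(0,1)$. In the notation of that lemma,
$h(x,x)=-t$, where $t$ is an integer congruent to $1$ modulo $8$. So $t$ is a
local norm from $K$ at $2$. It is a local norm at $3$, because $3$ splits in $K$.

At any other prime, $K$ is unramified and $\Lambda$ is a self-dual Hermitian
lattice. The image of $p$ is a self-dual line in it, so $t$ is a unit times a
norm, hence a norm. By Hilbert reciprocity $t$ is a norm at infinity, that is,
$t>0$. Thus the image of $p$ is a negative line, and $D_p$ is a single point.

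By the proof of Theorem \ref{thm_lattices}, the algebraic set $T_N$ is countable,
hence finite. For this field, a very general hyperplane section of $Y_N^*$ already
gives a Kodaira fibration with connected monodromy group $\SU(2,1)$.
\end{example}

\end{document}
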